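\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb R}
\def\ep{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{A short proof of convergence to a terrace solution\\
for discontinuous multistable reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giletti and Kim proved that monotone front-like solutions of a multistable
reaction-diffusion equation, whose reaction term jumps at the stable steady
states, converge uniformly to a terrace solution. We give a short proof of this
theorem under the same assumptions. It rests on an elementary inequality between
an energy and its dissipation, and it treats any number of waves with equal
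speeds at once. It also shows that the error is $O(1/t)$.
\end{abstract}

\section{Introduction}

We study the behavior as $t\to+\infty$ of the solution of
\begin{equation}\label{eq:rd}
u_t=u_{xx}+f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0,
\end{equation}
where $f$ is multistable and discontinuous. More precisely, we are given steady
states $0=\theta_0<\theta_1<\dots<\theta_{2I}=1$, with $I\ge1$, such that
\begin{equation}\label{H1}
\begin{aligned}
&f>0\ \text{ on $(-\infty,0)$ and on each $(\theta_{2i-1},\theta_{2i})$},\\
&f<0\ \text{ on $(1,+\infty)$ and on each $(\theta_{2i},\theta_{2i+1})$}.
\end{aligned}
\end{equation}
The states $\theta_{2i}$ are called stable. We assume that
\begin{equation}\label{H2}
\text{$f$ is bounded, and is $C^1$ and Lipschitz on each component of }
\R\setminus\{\theta_0,\theta_2,\dots,\theta_{2I}\},
\end{equation}
and that $f$ jumps across zero at every stable state:
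\begin{equation}\label{H3}
f(\theta_{2i}^-)>0>f(\theta_{2i}^+),\qquad i=0,\dots,I.
\end{equation}

For smooth reactions, the theory goes back to Fife and McLeod~\cite{FM77}.
Front-like solutions approach a traveling wave in the bistable case, and a
stacked family of waves, now called a propagating terrace, in the multistable
case; see also~\cite{DGM,Polacik}. Dr\'abek and Tak\'a\v{c}~\cite{DT} obtained
convergence to a wave for a class of H\"older continuous bistable reactions.
For reactions that jump at the stable states, the Cauchy problem was solved by
Chung, Kim, Kwon and Pan~\cite{CKKP}. Giletti, Kim and Kim~\cite{GKK} then
constructed the terrace, and showed that its waves reach their limits at finite
points, so that they can be joined into one exact solution.

Giletti and Kim~\cite{GK} proved that these exact solutions attract all monotone
front-like solutions. After trapping $u$ between two of them, they use
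regularization and parabolic estimates to extract entire solutions as large-time
limits. They identify these limits by a sliding argument, which requires a
stability lemma, a strong maximum principle adapted to the jumps of $f$, and
inductions over the waves that share a speed.

In this paper we keep the trapping step and replace the rest by one inequality.
The waves with a given speed $c$ all solve one first order equation
$\phi'+P(\phi)=0$. In the frame moving with speed $c$, we measure the failure of
the solution $v$ to satisfy this equation by
\[
E=\frac12\int e^{cz}\big(v_z+P(v)\big)^2\,dz ,
\]
and we prove by two integrations in $z$ that
\begin{equation}\label{eq:intro}
E\le C\,\|v_t\|_{L^2}^{3/2}.
\end{equation}
Since $E'=-\int e^{cz}v_t^2$, it follows that $\|v_t\|_{L^2}$ is integrable in
time. Thus $v$ has a limit $V$, and the equation $V'+P(V)=0$ says exactly that
$V$ is a succession of shifted waves. No compactness argument, parabolic
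regularity theory, strong maximum principle or induction is needed.

Several ingredients are known. Weighted energies in a moving frame were used
in~\cite{FM77}, and later in~\cite{GR,MN}. Up to its sign, $v_z+P(v)$ is the
\emph{shape defect function} of An, Henderson and Ryzhik~\cite{AHR1,AHR2}, who
introduced the energy $E$ and its gradient flow structure for smooth monostable
reactions. Comparing slopes at equal values of the solution is the phase plane
method of~\cite{FM81,Polacik}. The passage from an inequality
like~\eqref{eq:intro} to convergence is the argument of
\L ojasiewicz~\cite{Loj} and Simon~\cite{Simon}; see~\cite{CSV} for its use in
obstacle problems. Our contribution is the inequality~\eqref{eq:intro} itself,
and the rate of convergence that comes with it.

\section{Definitions and main results}

As in~\cite{GK}, the initial datum satisfies
\begin{equation}\label{eq:ini}
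u_0\in C^{1,\alpha}_{loc}(\R)\ \text{ for some }\alpha\in[0,1),
\qquad 0\le u_0\le1 .
\end{equation}
We write $\underline f(s)$ and $\overline f(s)$ for the smaller and the larger
of $f(s^-)$ and $f(s^+)$.

\begin{defi}\label{def:sol}
A \textbf{weak solution} of \eqref{eq:rd} is a function $u$ with
$u(0,\cdot)=u_0$ such that, for all $T,R>0$:
\begin{itemize}
\item $u\in C([0,T);L^2(-R,R))\cap H^1((0,T)\times(-R,R))$;
\item $\int_\R e^{-|x|}u^2\,dx$ is continuous and
$\int_\R e^{-|x|}(u^2+u_x^2)\,dx$ is bounded for $t\in[0,T)$;
\item $\underline f(u)\le u_t-u_{xx}\le\overline f(u)$ in the sense of
distributions.
\end{itemize}
\end{defi}

Under \eqref{H1}--\eqref{H3} and \eqref{eq:ini}, there is exactly one weak
solution~\cite{CKKP}.

\begin{defi}
A \textbf{traveling wave} with speed $c$ is a function $\phi\in C^1(\R)$ which
solves $\phi''+c\phi'+f(\phi)=0$ classically wherever $\phi$ is not a stable
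state. It \textbf{connects} $p<q$ if it is nonincreasing, $\phi(-\infty)=q$ and
$\phi(+\infty)=p$. It is \textbf{connected} if the set $\{\phi'\ne0\}$ is an
interval, and \textbf{compact} if this set is bounded.

A \textbf{propagating terrace} consists of steady states $0=p_0<\dots<p_J=1$,
its \textbf{platforms}, and of connected traveling waves $\phi_1,\dots,\phi_J$
with speeds $c_1\ge\dots\ge c_J$, such that $\phi_j$ connects $p_{j-1}$ and
$p_j$.
\end{defi}

The next result provides the terrace to which the main theorem refers.

\begin{theo}[\cite{GKK}]
Under \eqref{H1}--\eqref{H3}, there is a propagating terrace, which is unique up
to translating its waves. Its platforms are stable states and its waves are
compact.
\end{theo}

We translate the waves so that $\{\phi_j'\neq0\}=(0,\eta_j)$. For $\xi\in\R^J$
we set
\begin{equation}\label{Phi}
\Phi(t,x;\xi)=\sum_{j=1}^J\big(\phi_j(x-\xi_j-c_jt)-p_{j-1}\big).
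\end{equation}
The $j$-th term varies only on the interval
$(\xi_j+c_jt,\ \xi_j+c_jt+\eta_j)$. Suppose that, from some time on, these
intervals are disjoint and lie from right to left as $j$ increases. Then $\Phi$
equals the shifted wave $\phi_j$ on the $j$-th interval and a platform
elsewhere. Hence it solves the equation in \eqref{eq:rd} from that time on, and
it is called a \textbf{terrace solution}.

We shall prove the following two theorems, which are the main results
of~\cite{GK}. In both, $f$ satisfies \eqref{H1}--\eqref{H3}, and $u$ is the weak
solution of \eqref{eq:rd} with a \emph{nonincreasing} initial datum satisfying
\eqref{eq:ini}.

\begin{theo}[A single wave]\label{th:single}
Let $\phi$ be a connected and compact traveling wave with speed $c$, which
connects two stable states $\theta_i<\theta_j$. If
$u_0(-\infty)\in(\theta_{j-1},\theta_j]$ and
$u_0(+\infty)\in[\theta_i,\theta_{i+1})$, then there is $\xi_0\in\R$ such that
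\[
\|u(t,\cdot)-\phi(\cdot-\xi_0-ct)\|_{L^\infty(\R)}\to0
\quad\text{as }t\to+\infty .
\]
\end{theo}

\begin{theo}[A terrace]\label{th:terrace}
If $u_0(-\infty)\in(\theta_{2I-1},1]$ and $u_0(+\infty)\in[0,\theta_1)$, then
there is $\xi\in\R^J$ such that $\Phi(\cdot,\cdot;\xi)$ is a terrace solution
and
\[
\|u(t,\cdot)-\Phi(t,\cdot;\xi)\|_{L^\infty(\R)}\to0
\quad\text{as }t\to+\infty .
\]
\end{theo}

A few more lines give a rate, which the method of~\cite{GK} does not provide.

\begin{prop}\label{prop:rate}
In both theorems, the norm is $O(1/t)$ as $t\to+\infty$.
\end{prop}

\paragraph{Plan of the paper:} Section~\ref{sec:prelim} shows that $u$
eventually equals a platform outside finitely many moving windows of fixed
width. Section~\ref{sec:speed} proves \eqref{eq:intro} and convergence in one
window. Section~\ref{sec:terrace} puts the windows together and derives the
rate.

\section{Preliminaries}\label{sec:prelim}

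From now on $u$ is as in Theorem~\ref{th:terrace}. We use two textbook facts.
\begin{itemize}
\item[(a)] The weak derivatives of a Sobolev function vanish a.e.\ on each of
its level sets, and the chain rule holds for its composition with a Lipschitz,
piecewise $C^1$ function~\cite[Section~7.4]{GT}.
\item[(b)] If $y\in L^2(t_0,t_1;H^1_0)$ and $y_t\in L^2(t_0,t_1;H^{-1})$, then
$y\in C([t_0,t_1];L^2)$, and $\|y\|_{L^2}^2$ is absolutely continuous with
derivative $2\langle y_t,y\rangle$~\cite[Section~5.9.2]{Evans}.
\end{itemize}

Set $f(\theta_{2i})=0$. All the jumps of $f$ are downward, so there is $L>0$
such that
\begin{equation}\label{eq:onesided}
f(s')-f(s)\le L(s'-s)\qquad\text{for all }s\le s'.
\end{equation}

Call a function $g$ on $[t_0,+\infty)\times\R$ \emph{admissible} if
$g,g_t,g_x,g_{xx}$ are square integrable on bounded sets and
$\int e^{-|x|}g^2dx$ is bounded on bounded time intervals. Such a function is
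continuous, by (b) applied to a cut-off of $g_x$. By Definition~\ref{def:sol},
$u_t-u_{xx}$ is a bounded function, so $u$ is admissible. By (a), $u_t$, $u_x$
and then $u_{xx}$ vanish a.e.\ on $\{u=\theta_{2i}\}$. Therefore
\[
u_t=u_{xx}+f(u)\qquad\text{almost everywhere}.
\]
Terrace solutions are also admissible and solve this equation a.e.

The comparison principle is known~\cite{CKKP}; we include its short proof.

\begin{lem}\label{lem:comp}
Let $g,h$ be admissible, with $g_t\le g_{xx}+f(g)$ and $h_t\ge h_{xx}+f(h)$
a.e. If $g\le h$ at time $t_0$, then $g\le h$ for all $t\ge t_0$.
\end{lem}

\begin{proof}
Let $y=(g-h)_+$ and $\zeta=(e^{-|x|/2}-\ep)_+$. Subtract the two inequalities,
multiply by $y\zeta^2$ and integrate in $x$. By \eqref{eq:onesided},
\[
\frac12\frac{d}{dt}\int y^2\zeta^2
\le\int\big(-y_x^2\zeta^2-2yy_x\zeta\zeta'+Ly^2\zeta^2\big)
\le\Big(L+\frac14\Big)\int e^{-|x|}y^2 .
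\]
Integrate in time, let $\ep\to0$ and apply Gronwall's lemma to get $y=0$.
\end{proof}

Comparing $u$ with $0$, with $1$ and with its own translates, we see that
$0\le u\le1$ and that $u$ is nonincreasing in $x$.

Next, define the step function
\[
S(t,x)=p_k,\qquad\text{where $k$ is the number of indices $j$ with $x<c_jt$}.
\]
It is immediate from \eqref{Phi} that, if all the intervals
$(\xi_j,\xi_j+\eta_j)$ lie in $(-\rho,\rho)$, then
\begin{equation}\label{eq:step}
\Phi(t,x;\xi)=S(t,x)\quad\text{whenever $|x-c_jt|\ge\rho$ for all $j$}.
\end{equation}
The solution eventually has the same property. This is the trapping step
of~\cite{GK}, which we obtain from one quadratic barrier, of a kind familiar
from obstacle problems~\cite{BF}.

\begin{prop}\label{prop:trap}
There are $T>0$ and $R>1$ such that $u(t,x)=S(t,x)$ whenever $t\ge T$ and
$|x-c_jt|\ge R-1$ for all $j$.
\end{prop}

\begin{proof}
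Fix $u_0(+\infty)<m<m'<\theta_1$. By \eqref{H1} and \eqref{H3}, there is
$\kappa>0$ such that $f\le-3\kappa$ on $(0,m']$. Consider
\[
h(t,x)=(m-\kappa t)_++\kappa y^2,\qquad y=(x_0+\sigma t-x)_+ ,
\]
with $\sigma>0$, and with $x_0$ so large that $h(0,\cdot)\ge u_0$. Almost
everywhere,
\[
h_t-h_{xx}\ge2\kappa\sigma y-3\kappa .
\]
Where $0<h\le m'$, the right-hand side is at least $f(h)$. Where $h>m'$, we have
$\kappa y^2>m'-m$, so the right-hand side exceeds $\sup|f|$ if $\sigma$ is
large. On $\{h=0\}$ we have $h_t-h_{xx}=0=f(h)$ a.e. Thus $u\le h$ by
Lemma~\ref{lem:comp}, and $u(t,\cdot)$ vanishes on a right half-line for every
$t\ge m/\kappa$.

The same argument applies to $1-u(t,-x)$, with the reaction $-f(1-s)$. Hence, at
some time $T>0$, the function $u(T,\cdot)$ equals $1$ on a left half-line and
$0$ on a right half-line.

Choose $\xi^0$ with $\xi^0_j\ge\xi^0_{j+1}+\eta_{j+1}$ for $j<J$, so that
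$\Phi(\cdot,\cdot;\xi^0)$ is a terrace solution for $t\ge0$. If $A$ is large,
then
\[
\Phi(t,x+A;\xi^0)\le u(t,x)\le\Phi(t,x-A;\xi^0)
\]
holds at $t=T$, and therefore for all $t\ge T$ by Lemma~\ref{lem:comp}. We
conclude by applying \eqref{eq:step} to both bounds.
\end{proof}

We increase $T$ so that, for $t\ge T$, the \emph{windows} $[ct-R,ct+R]$
associated with the distinct values $c$ of the speeds are pairwise disjoint.

\section{Convergence to the waves with a given speed}\label{sec:speed}

Fix one of the speeds $c$. Let $\phi_{i+1},\dots,\phi_{i+k}$ be all the waves
with this speed, and put $a=p_i$ and $b=p_{i+k}$. In this section $j$ ranges
over $i+1,\dots,i+k$. The function
\[
v(t,z)=u(t,z+ct),\qquad t\ge T,\quad -R\le z\le R,
\]
is nonincreasing in $z$. By Proposition~\ref{prop:trap}, it satisfies
\begin{equation}\label{eq:v}
v_t=v_{zz}+cv_z+f(v)\ \text{ a.e.},\qquad
v=b\ \text{ near }z=-R,\qquad v=a\ \text{ near }z=R .
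\end{equation}
Our aim is the following.

\begin{prop}\label{prop:window}
As $t\to+\infty$, $v(t,\cdot)$ converges uniformly on $[-R,R]$ to
\begin{equation}\label{eq:V}
V(z)=a+\sum_{j=i+1}^{i+k}\big(\phi_j(z-\xi_j)-p_{j-1}\big),
\end{equation}
where the intervals $(\xi_j,\xi_j+\eta_j)\subset(-R,R)$ are disjoint and lie
from right to left as $j$ increases.
\end{prop}

Unless otherwise indicated, integrals and norms are taken over $(-R,R)$. The
letter $C$ denotes positive constants independent of $t$. The weight $e^{cz}$
lies between two such constants.

\subsection{The energy}

Each $\phi_j$ is a decreasing homeomorphism from $[0,\eta_j]$ onto
$[p_{j-1},p_j]$. We may therefore define a function $P$ on $[a,b]$ by
\[
P(\phi_j(z))=-\phi_j'(z).
\]
It is continuous, vanishes at the platforms and is positive elsewhere. Except at
the stable states, the equation of the waves reads
\begin{equation}\label{eq:P}
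\tfrac12(P^2)'=cP-f .
\end{equation}
In particular $P^2$ is Lipschitz and piecewise $C^1$. Moreover
$\frac12P^2=cQ-F$, where $Q(s)=\int_a^sP$ and $F(s)=\int_a^sf$. We now set
\[
w=v_z+P(v),\qquad E(t)=\frac12\int e^{cz}w^2\,dz,\qquad
D(t)=\|v_t(t,\cdot)\|_{L^2}.
\]

\begin{lem}\label{lem:energy}
The function $E$ is locally absolutely continuous on $[T,+\infty)$, and
$E'=-\int e^{cz}v_t^2$ a.e. In particular $E'\le-D^2/C$, $E\le C$ and
$\|v_z\|_{L^2}\le C$.
\end{lem}

\begin{proof}
Expand the square in $E$, and integrate the cross term $P(v)v_z=(Q(v))_z$ by
parts. Since $\frac12P^2-cQ=-F$, this gives
\begin{equation}\label{eq:E}
E=\int e^{cz}\Big(\frac12v_z^2-F(v)\Big)dz-e^{-cR}Q(b).
\end{equation}
Applying (b) to $e^{cz/2}v_z$ and (a) to $F(v)$, we find
\[
E'=-\int e^{cz}\big(v_{zz}+cv_z+f(v)\big)v_t=-\int e^{cz}v_t^2 .
\]
Hence $E\le E(T)$, and $v_z=w-P(v)$ is bounded in $L^2$.
\end{proof}

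\subsection{The main inequality}

\begin{lem}\label{lem:key}
For almost every $t>T$, we have $E(t)\le C\,D(t)^{3/2}$.
\end{lem}

\begin{proof}
Fix a time at which $v\in H^2(-R,R)$, $v_t\in L^2(-R,R)$, and \eqref{eq:v} holds
for a.e.\ $z$.

\smallskip
\emph{Step 1: a pointwise bound on $w$.} Since $v_z\le0$,
\[
H:=v_z^2-P(v)^2=-w\,\big(|v_z|+P(v)\big).
\]
This function is absolutely continuous and vanishes at $\pm R$. By \eqref{eq:P}
and \eqref{eq:v},
\[
H_z=2v_z\big(v_{zz}-cP(v)+f(v)\big)=2v_zv_t-2c\,v_zw .
\]
The product $v_zw=-|v_z|w$ either vanishes or has the sign of $H$. Consequently
\[
|H|_z=2\,\mathrm{sgn}(H)\,v_zv_t-2c\,|v_zw|\qquad\text{a.e.}
\]
Integrate this identity from $-R$ if $c\ge0$, and from $R$ if $c<0$. In both
cases the last term contributes with a favorable sign, so that
$|H|\le2\int|v_zv_t|$. By Lemma~\ref{lem:energy}, there is a constant $C_0>0$,
independent of $t$, such that
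\[
|w|\,\big(|v_z|+P(v)\big)\le K:=C_0D\qquad\text{on }[-R,R].
\]
As $|w|\le|v_z|+P(v)$, we get $w^2\le K$. In particular we may assume that
$K>0$. Since also $w^2v_z^2\le K^2$, we obtain
\begin{equation}\label{eq:w}
|w|\,P(v)\le K\qquad\text{and}\qquad w^2\le\frac{2K^2}{K+v_z^2}.
\end{equation}

\emph{Step 2: integration.} By \eqref{H3} and the positivity of $P$, there is
$\delta>0$ such that each $(p_{j-1},p_j)$ splits into three consecutive
intervals on which, respectively,
\[
f\le-\delta,\qquad P\ge\delta,\qquad f\ge\delta .
\]
Where $v$ is a platform, $w=0$ a.e. Where $P(v)\ge\delta$, we have
$w^2\le K^2/\delta^2$ by \eqref{eq:w}. Since $v$ is monotone, the rest of
$[-R,R]$ is covered by $2k$ intervals $Z$, on each of which either
$f(v)\ge\delta$ or $f(v)\le-\delta$. On such an interval, \eqref{eq:v} gives
\[
\delta\int_Z\frac{dz}{K+v_z^2}
\le\left|\int_Z\frac{v_t-cv_z-v_{zz}}{K+v_z^2}\,dz\right|
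\le\frac{\sqrt{2R}\,D}{K}+\frac{|c|R}{\sqrt K}+\frac{\pi}{\sqrt K}.
\]
For the second term we used $2\sqrt K|v_z|\le K+v_z^2$. For the third, we used
that $v_{zz}/(K+v_z^2)$ is the derivative of
$K^{-1/2}\arctan(K^{-1/2}v_z)$. Since $D/K=1/C_0$, the second bound in
\eqref{eq:w} now yields $\int_Zw^2\le C(K^2+K^{3/2})$.

Summing up, $E\le C(D^2+D^{3/2})$. This proves the lemma if $D\le1$. If $D>1$,
the lemma follows from $E\le C$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:window}}

As long as $E>0$, Lemmas~\ref{lem:energy} and~\ref{lem:key} give
\[
-E'\ge\frac{E^{4/3}}{C}\qquad\text{and}\qquad
-\big(E^{1/3}\big)'\ge\frac{D^2}{C\,E^{2/3}}\ge\frac DC .
\]
If $E$ vanishes at some time, then $E$ and $D$ vanish afterwards. In either
case, integration shows that
\begin{equation}\label{eq:decay}
E(t)\le\frac{C}{t^3},\qquad
\|v(s)-v(t)\|_{L^2}\le\int_t^sD\le C\,E(t)^{1/3}\le\frac Ct
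\qquad(s\ge t\ge T).
\end{equation}
Every $y\in H^1_0(-R,R)$ satisfies
$\|y\|_{L^\infty}^2\le2\|y\|_{L^2}\|y_z\|_{L^2}$. Taking $y=v(s)-v(t)$ and
recalling that $v_z$ is bounded in $L^2$, we see that $v(t)$ converges uniformly
to a continuous function $V$.

Since $w\to0$ in $L^2$, we can pass to the limit in
$v(t,z)=b+\int_{-R}^z(w-P(v))$. Thus $V$ is of class $C^1$ and
\[
V'=-P(V),\qquad V(-R)=b,\qquad V(R)=a .
\]
In particular $V$ is nonincreasing, so the sets $\{p_{j-1}<V<p_j\}$ are
nonempty, disjoint open intervals, which lie from right to left as $j$
increases. On the $j$-th one, with $\phi_j^{-1}$ the inverse of
$\phi_j|_{(0,\eta_j)}$,
\[
\frac{d}{dz}\,\phi_j^{-1}(V)=\frac{V'}{-P(V)}=1 .
\]
Hence $V=\phi_j(\cdot-\xi_j)$ there for some $\xi_j$. As $V$ takes the values
$p_j$ and $p_{j-1}$ at its endpoints, this interval is $(\xi_j,\xi_j+\eta_j)$.
Outside these intervals $V$ is a platform, and \eqref{eq:V} follows. \qed

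\section{Convergence to a terrace solution}\label{sec:terrace}

\begin{proof}[Proof of Theorem~\ref{th:terrace}]
Applying Proposition~\ref{prop:window} in each window defines all the components
of a vector $\xi\in\R^J$. For $t\ge T$, the intervals
$(\xi_j+c_jt,\ \xi_j+c_jt+\eta_j)$ are disjoint and lie from right to left,
because this is true within each window and the windows are disjoint. So
$\Phi(\cdot,\cdot;\xi)$ is a terrace solution.

Outside the windows, both $u$ and $\Phi$ are equal to $S$, by
Proposition~\ref{prop:trap} and \eqref{eq:step}. In the window of speed $c$, the
faster waves contribute $a$ to the sum \eqref{Phi} and the slower ones
contribute $0$. There we thus have
\[
u(t,z+ct)-\Phi(t,z+ct;\xi)=v(t,z)-V(z),
\]
which tends to $0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:single}]
Here $\theta_i\le u_0\le\theta_j$. After an affine change of unknown sending
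$\theta_i,\theta_j$ to $0,1$, the wave $\phi$ is a terrace with $J=1$. The sign
of $f$ outside $[0,1]$ played no role above, so the same proof applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
It is enough to estimate $y=v-V$ in one window. The identity \eqref{eq:E} also
holds for $V$, whose energy is zero. We subtract the two identities and
integrate by parts, using $V''+cV'+f(V)=0$ and $y(t,\pm R)=0$. By
\eqref{eq:onesided},
\[
E=\int e^{cz}\Big(\frac12y_z^2-\int_V^{v}\big(f(s)-f(V)\big)\,ds\Big)dz
\ \ge\ \frac12\int e^{cz}\big(y_z^2-Ly^2\big)\,dz .
\]
By \eqref{eq:decay}, we have $\|y\|_{L^2}\le C/t$ and $E\le C/t^3$. Hence
$\|y_z\|_{L^2}\le C/t$, and so $\|y\|_{L^\infty}\le C/t$.
\end{proof}

\end{document}
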